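\documentclass[reqno,oneside]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{que}[thm]{Question}

\newcommand{\mc}{\mathcal}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\hat}{\widehat}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\WAP}{WAP}

\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We consider the question of whether a non-compact amenable group can have the Howe--Moore property, and we show that it can. In fact, every non-compact, $\sigma$-compact, locally elliptic group is a closed cocompact subgroup of an amenable Howe--Moore group.

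By a theorem of Cluckers, Cornulier, Louvet, Tessera and Valette, a non-compact Howe--Moore group is either topologically simple modulo a compact subgroup, or its compact normal subgroups have dense union. We characterize the Howe--Moore groups of the second kind, and we prove that for all of them the Fourier algebra has codimension one in the Fourier--Stieltjes algebra and every ergodic action is mixing of all orders. We also construct a non-discrete, topologically simple group whose proper open subgroups are all compact but which fails the Howe--Moore property.
\end{abstract}

\title{Amenable groups with the Howe--Moore property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A locally compact group $G$ has the \emph{Howe--Moore property} if the matrix coefficients of every unitary representation of $G$ without non-zero invariant vectors vanish at infinity. For second countable groups this says exactly that every ergodic action on a probability space is mixing \cite[Proposition~1.1]{CCLTV}.

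The property severely restricts the structure of the group. Let $W(G)$ denote the union of the compact normal subgroups of $G$, and call $G$ \emph{locally elliptic} if each of its compact subsets lies in a compact open subgroup. Cluckers, Cornulier, Louvet, Tessera and Valette \cite[Proposition~1.2 and Theorem~3.7]{CCLTV} proved that a non-compact Howe--Moore group is of one of two kinds:
\begin{itemize}
\item[(S)] $W(G)$ is compact and $G/W(G)$ is topologically simple;
\item[(E)] $W(G)$ is dense, and $G$ is locally elliptic and not compactly generated.
\end{itemize}
A group of kind (E) is amenable. It is shown in \cite{CCLTV} that no discrete group is of this kind, but for general groups that paper neither excludes (E) nor gives an example. This leaves the following question.

\begin{que}\label{q}
Can a non-compact amenable group have the Howe--Moore property? Does the alternative \textup{(E)} occur, and if so, for which groups?
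\end{que}

In 1979, Howe and Moore \cite{HM} established the property for connected simple Lie groups with finite center and their analogues over local fields. Lubotzky and Mozes \cite{LM} and Burger and Mozes \cite{BM} added the closed, topologically simple groups of tree automorphisms that are $2$-transitive on the boundary. In 2015, Ciobotaru \cite{Ci} gave a single proof covering all the examples then known. In 2026, Caprace and Thom \cite{CT} proved the property for complete Kac--Moody groups of compact hyperbolic type over sufficiently large finite fields. All these non-compact groups are compactly generated, non-amenable and of kind (S).

Several amenable groups are known to come close. For Euclidean motion groups, every weakly almost periodic function is an almost periodic function plus a function vanishing at infinity \cite{Ch}. Each irreducible representation of $\Q_p\rtimes\Z_p^\times$ is either trivial on $\Q_p$ or contained in the regular representation \cite{Mau,Wa}, and Knudby \cite{Kn} proved a similar dichotomy for minimal parabolic subgroups in real rank one. Further pairs with a relative Howe--Moore property are given in \cite{CCLTV}. In each of these amenable groups, however, a proper, closed, non-compact normal subgroup rules out the Howe--Moore property itself.

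We answer Question~\ref{q}. To begin with, groups of kind (E) exist in abundance.

\begin{thm}\label{thm:existence}
Let $L$ be a non-compact, $\sigma$-compact, locally elliptic group. Then $L$ is isomorphic to a closed cocompact subgroup of a locally elliptic, and hence amenable, Howe--Moore group $G$ in which $W(G)$ is dense. If $L$ is second countable or totally disconnected, then so is $G$.
\end{thm}

For instance, every countably infinite locally finite group is a cocompact lattice in an amenable Howe--Moore group. One of the groups produced by the construction is classical, namely the group of automorphisms of a regular tree which fix an end and preserve its horocycles. The unitary dual of that group was determined by Nebbia \cite{Ne}. Its Howe--Moore property may be regarded as implicit in his classification, although we have not seen it stated. We do not use the classification.

Theorem~\ref{thm:existence} is deduced from the following characterization of all groups of kind (E). We write $A(G)$, $B(G)$ and $\WAP(G)$ for the Fourier algebra, the Fourier--Stieltjes algebra and the algebra of weakly almost periodic functions.

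\begin{thm}\label{thm:criterion}
Let $G$ be a non-compact, locally compact group in which $W(G)$ is dense. The following are equivalent.
\begin{enumerate}
\item $G$ has the Howe--Moore property.
\item Every proper open subgroup of $G$ is compact, and every finite dimensional unitary representation of $G$ is trivial.
\item Every unitary representation of $G$ without non-zero invariant vectors is contained in a multiple of the regular representation $\lambda_G$.
\item $B(G)=A(G)\oplus\C1$.
\item $\WAP(G)=C_0(G)\oplus\C1$.
\end{enumerate}
When these conditions hold, every ergodic, measure preserving action of $G$ on a probability space is mixing of all orders.
\end{thm}

For simple Lie groups with finite center, condition (5) is a theorem of Veech \cite{Ve}, and mixing of all orders is a theorem of Mozes \cite{Mo}. Our proof applies Mackey's analysis of stabilizers \cite{Ma} to the compact normal subgroups of $G$. As in \cite[Section~3]{Kn}, decay of coefficients comes from separating the part of a representation that is trivial on a subgroup from a part contained in a multiple of $\lambda_G$. Here the subgroup runs through a directed family with dense union, so that in the limit only the invariant vectors remain in the first part.

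Condition (2) is necessary for the Howe--Moore property in every non-compact group. Our last result shows that it is not sufficient in general, even for groups that are non-discrete and topologically simple.

\begin{thm}\label{thm:simple}
There is a non-discrete, non-compact, second countable, totally disconnected, locally elliptic group $G$ which is topologically simple and satisfies condition \textup{(2)} of Theorem~\ref{thm:criterion}, but does not have the Howe--Moore property. More precisely, there are a non-zero unitary representation $\pi$ without non-zero invariant vectors and a sequence $g_n\to\infty$ in $G$ such that $\pi(g_n)\to1$ strongly.
\end{thm}

Section~\ref{sec:prelim} fixes notation and collects elementary facts. Theorem~\ref{thm:criterion} is proved in Section~\ref{sec:criterion} and Theorem~\ref{thm:existence} in Section~\ref{sec:existence}. Section~\ref{sec:wreath} contains a lemma on finite permutation groups, which is used in Section~\ref{sec:simple} to prove Theorem~\ref{thm:simple}. In Section~\ref{sec:remarks} we discuss the density assumption on $W(G)$.

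\section{Matrix coefficients and compact normal subgroups}\label{sec:prelim}

Let $G$ be a locally compact group. Representations are unitary and strongly continuous unless we say otherwise. The algebra $B(G)$ consists of the matrix coefficients of all representations of $G$, and $A(G)$ consists of those of $\lambda_G$. We have $A(G)\subseteq C_0(G)$, and the coefficients of any multiple of $\lambda_G$ belong to $A(G)$ (see \cite{Ey} and \cite[Section~3]{Kn}).

The algebra $\WAP(G)$ contains $B(G)$ and $C_0(G)$. Each $f\in\WAP(G)$ is bounded and both left and right uniformly continuous, and it satisfies Grothendieck's double limit condition: for sequences $(x_n)$ and $(y_m)$ in $G$,
\begin{align}\label{eq:double}
\lim_m\lim_n f(x_ny_m)=\lim_n\lim_m f(x_ny_m)
\end{align}
whenever both sides exist. See \cite{Bu} for these facts.

The compact normal subgroups of $G$ form a directed set under inclusion, because the product of two of them is another. Let $C$ be such a subgroup. For $\sigma$ in the unitary dual $\hat C$, let $E_\sigma\subseteq L^2(C)$ be the finite dimensional space spanned by the coefficients of $\sigma$. The group $G$ acts on $\hat C$ by
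$$
(g\sigma)(c)=\sigma(g^{-1}cg),
$$
and we denote the stabilizer of $\sigma$ by $G_\sigma$. Conjugation defines a representation of $G$ on $L^2(C)$ which permutes the irreducible characters. Since these are orthonormal, $G_\sigma$ is open. If $(\pi,\mc H)$ is a representation of $G$ and $\mc H_\sigma$ is the $\sigma$-isotypic subspace of $\pi|_C$, then $\pi(g)\mc H_\sigma=\mc H_{g\sigma}$.

For a compact subgroup $K$ we write $P_K=\int_K\pi(k)\,dk$ for the projection onto the $K$-fixed vectors. The closed derived series of a group $C$ is given by $C^{(0)}=C$ and $C^{(j+1)}=\overline{[C^{(j)},C^{(j)}]}$.

\begin{lem}\label{lem:derived}
Suppose that $W(G)$ is dense and that $G$ has no non-trivial one-dimensional representation. Then for every $j\geq0$ the union of the groups $C^{(j)}$, over all compact normal subgroups $C$, is a dense subgroup of $G$. In a representation without non-zero invariant vectors, the net $(P_{C^{(j)}})_C$ tends strongly to $0$.
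\end{lem}
\begin{proof}
The union $W_j$ in question is a subgroup, since it is directed. By Pontryagin duality $G^{(1)}=G$. If $W_j$ is dense, then the closure of $W_{j+1}\supseteq[W_j,W_j]$ contains every commutator in $G$, so $W_{j+1}$ is dense. This proves the first claim by induction. The projections $P_{C^{(j)}}$ decrease to the projection onto the $W_j$-fixed vectors, which gives the second.
\end{proof}

The next lemma is well known (compare \cite[Sections~2 and~3]{CCLTV}).

\begin{lem}\label{lem:easy}
Let $G$ be a non-compact, locally compact group.
\begin{enumerate}
\item[(a)] If $G$ has the Howe--Moore property, then $G$ satisfies condition \textup{(2)} of Theorem~\ref{thm:criterion}.
\item[(b)] If every function in $B(G)$ has a limit at infinity, then $G$ has the Howe--Moore property.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Let $O$ be a proper open subgroup. The component of $\delta_O\in\ell^2(G/O)$ orthogonal to the invariant vectors is non-zero and fixed by $O$. Its diagonal coefficient vanishes at infinity, so $O$ is compact. In a finite dimensional representation, the orthogonal complement of the invariant vectors must be zero, since unitary matrices cannot tend to $0$.

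(b) For any representation $\pi$, the weak limit $T=\lim_{g\to\infty}\pi(g)$ exists and satisfies $\pi(h)T=T$ for all $h\in G$. If $\pi$ has no non-zero invariant vectors, then $T=0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:criterion}}\label{sec:criterion}

Until the final proof in this section, we assume that $G$ is non-compact, that $W(G)$ is dense, and that condition (2) of Theorem~\ref{thm:criterion} holds. In particular Lemma~\ref{lem:derived} applies. Everything rests on the following observation.

\begin{prop}\label{prop:stabilizer}
Let $C$ be a compact normal subgroup of $G$, and let $\sigma\in\hat C$ have dimension at least $2$. Then $G_\sigma$ is compact.
\end{prop}
\begin{proof}
If the open subgroup $G_\sigma$ is not compact, then $G_\sigma=G$. Conjugation then defines a finite dimensional representation of $G$ on $E_\sigma$, which must be trivial. Thus $\sigma(g^{-1}cg)=\sigma(c)$ for all $g\in G$ and $c\in C$. Taking $g\in C$, we find that $\sigma(C)$ is abelian. This contradicts the irreducibility of $\sigma$.
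\end{proof}

\begin{lem}\label{lem:regular}
Every representation of $G$ without non-zero invariant vectors is a direct sum of subrepresentations of $\lambda_G$.
\end{lem}
\begin{proof}
By Zorn's lemma it is enough to show that every non-zero such representation $(\pi,\mc H)$ has a non-zero subrepresentation contained in $\lambda_G$. By Lemma~\ref{lem:derived} there is a compact normal subgroup $C$ such that $\pi$ is non-trivial on $C^{(1)}$. Hence $\mc H_\sigma\neq0$ for some $\sigma\in\hat C$ of dimension at least $2$.

The group $K=G_\sigma$ is compact and open and preserves $\mc H_\sigma$. Let $(\rho,\mc K)$ be an irreducible $K$-subrepresentation of $\mc H_\sigma$. The spaces $\pi(g)\mc K\subseteq\mc H_{g\sigma}$, for $gK\in G/K$, are mutually orthogonal. Their sum therefore carries the representation $\Ind_K^G\rho$, which is contained in $\Ind_K^G\lambda_K=\lambda_G$.
\end{proof}

To treat weakly almost periodic functions we use the left and right translations simultaneously.

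\begin{lem}\label{lem:slow}
Let $f\colon G\to\C$ be bounded and both left and right uniformly continuous. For every $h\in G$, the functions
$$
g\mapsto f(hg)-f(g)\qquad\text{and}\qquad g\mapsto f(gh)-f(g)
$$
vanish at infinity.
\end{lem}
\begin{proof}
Replacing $f$ by $g\mapsto f(g^{-1})$ interchanges the two assertions, so we only consider the first. By uniform continuity and Lemma~\ref{lem:derived}, we may assume that $h\in C^{(1)}$ for some compact normal subgroup $C$.

The compact group $C\times C$ acts continuously and isometrically, by left and right translation, on the Banach space of all functions as in the statement. By the Peter--Weyl theorem, the finite dimensional irreducible subspaces span a uniformly dense subspace. We may therefore assume that $f$ belongs to one of them. An irreducible representation of $C\times C$ is isotypic on each factor, so there are $\sigma,\tau\in\hat C$ such that for every $g\in G$
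$$
\bigl(c\mapsto f(cg)\bigr)\in E_\sigma,\qquad \bigl(c\mapsto f(gc)\bigr)\in E_\tau .
$$
If $\dim\sigma=1$, then $f(hg)=\sigma(h)f(g)=f(g)$ and we are done.

Suppose $\dim\sigma\geq2$. Since $f(cg)=f(g\cdot g^{-1}cg)$, the function $c\mapsto f(cg)$ lies in $E_\sigma\cap E_{g\tau}$. Thus $f(g)=0$ unless $g\tau=\sigma$. The set of such $g$ is empty or a coset of $G_\sigma$, so $f$ has compact support by Proposition~\ref{prop:stabilizer}.
\end{proof}

\begin{lem}\label{lem:wap}
Every $f\in\WAP(G)$ has a limit at infinity.
\end{lem}
\begin{proof}
Let $a$ and $b$ be cluster values of $f$ at infinity. By Lemma~\ref{lem:slow} we can choose $x_1,y_1,x_2,y_2,\ldots$ in this order so that
$$
|f(x_ny_m)-a|<1/n\quad(m<n),\qquad |f(x_ny_m)-b|<1/m\quad(n\leq m).
$$
The two sides of \eqref{eq:double} are then $a$ and $b$. Hence $a=b$.
\end{proof}

We turn to multiple mixing. The following lemma says that a small subgroup and a distant conjugate of it together fill up a large part of $G$.

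\begin{lem}\label{lem:product}
Let $C$ be a compact normal subgroup of $G$, and let $N$ be a closed normal subgroup of $C$ such that $C/N$ is a Lie group. There is a compact set $Q\subseteq G$ such that for all $k\geq1$ and all $g_1,\ldots,g_k\in G\setminus Q$,
\begin{align}\label{eq:product}
C^{(k+2)}\subseteq\Bigl(\,\bigcap_{i=1}^k g_iNg_i^{-1}\Bigr)N .
\end{align}
\end{lem}
\begin{proof}
Let $R\subseteq C$ be the preimage of the largest central torus of the identity component of $C/N$. Then $R$ is normal in $C$, the group $R/N$ is abelian, and $C/R$ is a compact Lie group whose identity component is semisimple (possibly trivial). Such a Lie group has finitely many closed normal subgroups and finitely many irreducible representations of each dimension. Choose $d$ so that every non-abelian quotient of $C/R$ has an irreducible representation with dimension in $[2,d]$, and consider the finite set
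$$
\Sigma=\{\sigma\in\hat C\mid \sigma\text{ is trivial on }R,\ 2\leq\dim\sigma\leq d\}.
$$
By Proposition~\ref{prop:stabilizer}, the set $Q=\{g\in G\mid \Sigma\cap g\Sigma\neq\emptyset\}$ is compact.

Let $g\notin Q$. If $C/(R\cdot gRg^{-1})$ were non-abelian, one of its irreducible representations would lie in $\Sigma\cap g\Sigma$. Hence $C^{(1)}\subseteq R\cdot gRg^{-1}$. Modulo $N\cdot gNg^{-1}$, the group $R\cdot gRg^{-1}$ is a product of two abelian normal subgroups and is thus metabelian. It follows that $C^{(3)}\subseteq gNg^{-1}\cdot N$, which is the case $k=1$.

Now suppose that $M_1$ and $M_2$ are closed normal subgroups of $C$ with $C^{(j)}\subseteq M_1N$ and $C^{(j)}\subseteq M_2N$. Then
$$
[C^{(j)},C^{(j)}]\subseteq[M_1,M_2]N\subseteq(M_1\cap M_2)N,
$$
and the last group is closed, so it contains $C^{(j+1)}$. Induction on $k$ gives \eqref{eq:product}.
\end{proof}

Let $G$ act on a probability space $(X,\mu)$, preserving $\mu$, with strongly continuous Koopman representation $\pi$ on $L^2(X,\mu)$. The action is \emph{ergodic} if the only invariant vectors are the constants. It is \emph{mixing of all orders} if for all $k\geq 1$ and $f_0,\ldots,f_k\in L^\infty(X,\mu)$,
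$$
\int\prod_{i=0}^k\pi(g_i)f_i\,d\mu\longrightarrow\prod_{i=0}^k\int f_i\,d\mu
$$
as $g_i^{-1}g_j\to\infty$ for all $i\neq j$.

\begin{prop}\label{prop:mixing}
Every ergodic action of $G$ is mixing of all orders.
\end{prop}
\begin{proof}
We may take $g_0=1$. By induction on $k$ we may assume that $\int f_0\,d\mu=0$, and by scaling that $\|f_i\|_\infty\leq1$ for all $i$. We must show that the integrals tend to $0$.

Let $\epsilon>0$. Lemma~\ref{lem:derived} gives a compact normal subgroup $C$ with $\|P_{C^{(k+2)}}f_0\|_2<\epsilon$. The compact group $C$ has arbitrarily small closed normal subgroups $N$ with $C/N$ a Lie group. Choose one such that $\|P_Nf_i-f_i\|_2<\epsilon$ for all $i$. Since $\|P_Nf_i\|_\infty\leq1$, replacing every $f_i$ by $P_Nf_i$ changes the integral by at most $(k+1)\epsilon$.

Let $Q$ be as in Lemma~\ref{lem:product}, and let $g_1,\ldots,g_k\notin Q$. The function $F=\prod_{i=1}^k\pi(g_i)P_Nf_i$ is bounded by $1$ and is invariant under $M=\bigcap_{i=1}^kg_iNg_i^{-1}$. As $M$ and $N$ are normal in $C$, we have $P_MP_N=P_{MN}$. Hence by \eqref{eq:product},
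$$
\Bigl|\int(P_Nf_0)F\,d\mu\Bigr|=\Bigl|\int(P_{MN}f_0)F\,d\mu\Bigr|\leq\|P_{MN}f_0\|_2\leq\|P_{C^{(k+2)}}f_0\|_2<\epsilon .
$$
The original integral thus has modulus at most $(k+2)\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Lemma~\ref{lem:easy}(a) gives (1)$\Rightarrow$(2). Lemma~\ref{lem:regular} gives (2)$\Rightarrow$(3), and Lemma~\ref{lem:wap} gives (2)$\Rightarrow$(5). Under (3), splitting off the invariant vectors writes any matrix coefficient as a constant plus a coefficient of a multiple of $\lambda_G$. As $G$ is non-compact, $1\notin A(G)$, and (4) follows. Each of (4) and (5) implies (1) by Lemma~\ref{lem:easy}(b). The last assertion is Proposition~\ref{prop:mixing}.
\end{proof}

\section{Proof of Theorem~\ref{thm:existence}}\label{sec:existence}

Let $X$ be a countably infinite set with an increasing sequence of equivalence relations $\sim_n$, $n\geq0$. We assume that $\sim_0$ is equality, that all classes are finite, and that any two points are equivalent for some $n$. Let $I$ be the group of all permutations of $X$ that are automorphisms of every relation $\sim_n$, with the topology of pointwise convergence. We assume that $I$ is transitive on $X$.

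Given a compact group $F$, we form the topological group
\begin{align}\label{eq:G}
G=F^X\rtimes I,
\end{align}
where $F^X$ has the product topology and $I$ permutes the coordinates. It acts faithfully on $X\times F$ by
$$
(f,s)(x,a)=(sx,f(sx)a),
$$
and it acts on $X$ through $I$. The \emph{support} of $(f,s)$ is the set of $x\in X$ for which $\{x\}\times F$ is not fixed pointwise. Conjugation by $g\in G$ translates supports by $g$.

Fix $x_0\in X$, let $B_n$ be its $\sim_n$-class, and let $G_n$ be the stabilizer of $B_n$ in $G$. The subgroup $G_n$ is open, since it contains the stabilizer $G_0$ of $x_0$. It is compact, since its image in $I$ is closed in $\Sym(X)$ and preserves the finite sets $B_m$, $m\geq n$. Moreover $G$ is the increasing union of the $G_n$. Thus $G$ is locally compact and locally elliptic. It is not compact, because $G/G_0\simeq X$ is infinite.

\begin{prop}\label{prop:wreath}
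The group $G$ in \eqref{eq:G} has dense $W(G)$ and satisfies the conditions of Theorem~\ref{thm:criterion}.
\end{prop}
\begin{proof}
Let $R_n$ be the subgroup of elements supported in $B_n$, and let $V_n$ be the subgroup of elements supported in $X\setminus B_n$. The groups $R_n$ increase, the groups $V_n$ decrease, and every neighbourhood of the identity contains some $V_n$.

If $g\in G_m$ and $n\geq m$, then the map which agrees with $g$ on $B_n\times F$ and is the identity elsewhere belongs to $R_n$. These elements converge to $g$, so $\bigcup_nR_n$ is dense. Since $R_n$ lies in the compact normal subgroup
$$
\{(f,s)\in G\mid sx\sim_nx\text{ for all }x\in X\},
$$
it follows that $W(G)$ is dense.

If $g\notin G_n$, then the classes $gB_n$ and $B_n$ are disjoint, and so
\begin{align}\label{eq:disjoint}
R_n\subseteq gV_ng^{-1}\qquad\text{for all }g\in G\setminus G_n .
\end{align}
Let $O$ be a non-compact open subgroup. For all large $n$ it contains $V_n$ and an element outside $G_n$, and hence it contains $R_n$ by \eqref{eq:disjoint}. Being closed, $O$ equals $G$.

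Let $\rho$ be a finite dimensional representation. A unitary group of finite degree has no small subgroups, so $V_n\subseteq\ker\rho$ for all large $n$. By \eqref{eq:disjoint} the kernel contains every $R_n$, and $\rho$ is trivial. This verifies condition (2).
\end{proof}

The embedding of $L$ is the classical one of Krasner and Kaloujnine \cite{KK}.

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
Write $L$ as the union of a strictly increasing sequence of compact open subgroups $L_n$, $n\geq 0$. Put $F=L_0$ and $X=L/L_0$, and declare $aL_0\sim_nbL_0$ when $aL_n=bL_n$. Left translation gives a continuous homomorphism $\ell\mapsto s_\ell$ from $L$ to $I$ with transitive image. So the assumptions above hold, and the group $G$ in \eqref{eq:G} has the Howe--Moore property by Proposition~\ref{prop:wreath}. It is second countable or totally disconnected whenever $L_0$ is.

Choose a section $t\colon X\to L$, and identify $X\times F$ with $L$ by $(x,a)\mapsto t(x)a$. Left multiplication by $\ell\in L$ then becomes the action of
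$$
\iota(\ell)=(f_\ell,s_\ell),\qquad f_\ell(x)=t(x)^{-1}\ell\,t(\ell^{-1}x).
$$
Hence $\iota\colon L\to G$ is an injective homomorphism. It is continuous, because $\ell\mapsto\ell^{-1}x$ is locally constant for each $x$. Since $\iota^{-1}(G_n)=L_n$, the map $\iota$ is proper and is therefore an isomorphism onto a closed subgroup. Finally $G=\iota(L)G_0$, as $L$ is transitive on $X$.
\end{proof}

To recover the tree group from the introduction, let $X$ be a horocycle in the regular tree of degree $q+1\geq3$, let $x\sim_ny$ mean that the distance from $x$ to $y$ is at most $2n$, and let $F$ be the automorphism group of the rooted $q$-ary tree.

\section{Overgroups of finite wreath products}\label{sec:wreath}

Let $\Omega$ and $\Delta$ be finite sets with $|\Omega|=r\geq2$ and $|\Delta|=k\geq3$. For $Y\leq\Sym(\Omega)$ we regard
$$
\Sym(\Delta)\wr Y=\Sym(\Delta)^\Omega\rtimes Y
$$
as a permutation group on $\Delta^\Omega$ in the product action. We need three classical facts.
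\begin{enumerate}
\item[(i)] If $Y$ is transitive, then $\Sym(\Delta)\wr Y$ is primitive \cite[Lemma~2.7A]{DM}.
\item[(ii)] The Hamming graph on $\Delta^\Omega$, in which two points are adjacent when they differ in exactly one coordinate, has automorphism group $\Sym(\Delta)\wr\Sym(\Omega)$ \cite[Theorem~9.2.1]{BCN}.
\item[(iii)] (Bochert) In a $2$-transitive group of degree $n>216$ which does not contain the alternating group, every non-trivial element moves at least $n/8$ points \cite[Theorem~5.4A]{DM}.
\end{enumerate}

Statements like the next lemma are known in much greater precision (see \cite{JS} for $Y=\Sym(\Omega)$ and \cite{Pr} for inclusions of primitive groups in general). For large $k$ there is a short counting proof, which we include.

\begin{lem}\label{lem:overgroup}
Suppose that $k>2^{r+2}r$, that $Y\leq\Sym(\Omega)$ is primitive, and that
$$
\Sym(\Delta)\wr Y\leq J\leq\Sym(\Delta^\Omega).
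$$
Then $J\leq\Sym(\Delta)\wr\Sym(\Omega)$ or $J\geq\Alt(\Delta^\Omega)$.
\end{lem}
\begin{proof}
A transposition in one coordinate moves a proportion $2/k<1/8$ of the points, and $k^r>216$. If $J$ is $2$-transitive, it therefore contains $\Alt(\Delta^\Omega)$ by (iii). Assume that $J$ is not $2$-transitive.

For $x,y\in\Delta^\Omega$ put $D(x,y)=\{i\in\Omega\mid x_i\neq y_i\}$. The orbits of $\Sym(\Delta)^\Omega$ on ordered pairs are the level sets of $D$. Hence $J$ has an orbit of the form
$$
\{(x,y)\mid D(x,y)\in\mc F\},
$$
where $\mc F$ is a non-empty, $Y$-invariant family of non-empty proper subsets of $\Omega$. Let $t$ be the largest size of a member of $\mc F$, let $\mc F_t$ consist of the members of size $t$, and put
$$
m(S)=|\{T\in\mc F_t\mid S\subseteq T\}|,\qquad S\subseteq\Omega .
$$

The number $c(x,y)$ of points $z$ with $D(x,z)\in\mc F$ and $D(y,z)\in\mc F$ is $J$-invariant. We estimate it by sorting the points $z$ according to $T=D(x,z)$. Put $S=D(x,y)$. A set $T$ with $|T|<t$ contributes at most $k^{t-1}$. Let $T\in\mc F_t$. Of the $k^t$ points $z$ agreeing with $x$ outside $T$, all but at most $2tk^{t-1}$ satisfy $z_i\notin\{x_i,y_i\}$ for every $i\in T$. For these points $D(x,z)=T$ and $D(y,z)=T\cup S$, and by maximality of $t$ the set $T\cup S$ is in $\mc F$ if and only if $S\subseteq T$. Summing over $T$, we obtain
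$$
|c(x,y)-m(S)k^t|\leq2^{r+1}rk^{t-1}<k^t/2 .
$$
So $m(D(x,y))$ is the integer nearest to $c(x,y)/k^t$, and it too is $J$-invariant.

Since $Y$ is transitive, $m$ takes the same value $m_1$ on all singletons. Suppose that $m(S)=m_1$ for a set $S$ containing two distinct points $i$ and $j$. Then $i$ and $j$ lie in exactly the same members of $\mc F_t$. Lying in the same members of $\mc F_t$ is a $Y$-invariant equivalence relation, so by primitivity it has a single class. This is impossible, as the members of $\mc F_t$ are non-empty proper subsets.

Thus distinct points $x,y$ are adjacent in the Hamming graph if and only if $m(D(x,y))=m_1$. The group $J$ preserves this graph, and (ii) finishes the proof.
\end{proof}

\section{A topologically simple group}\label{sec:simple}

We now prove Theorem~\ref{thm:simple}. The group is an increasing union of iterated wreath products in the product action. Profinite groups of this type appear in work of Wilson \cite{Wils} and Vannacci \cite{Va}. Topologically simple unions of compact groups were constructed by Willis \cite{Will} and, from imprimitive wreath products, by Caprace and De Medts \cite{CDM}.

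Let $\Omega_0$ be a set with five elements. Given $\Omega_n$, of size $r_n$, choose a set $\Delta_n$ of even size $k_n>2^{r_n+2}r_n$, and put $\Omega_{n+1}=\Delta_n^{\Omega_n}$. Define
$$
S_n=\Sym(\Omega_n),\qquad H_n=\Sym(\Delta_n)\wr S_n\leq S_{n+1},
$$
and let $\phi_n\colon H_n\to S_n$ be the quotient map. The group $H_n$ is generated by transpositions in a single coordinate and by interchanges of two coordinates. On $\Omega_{n+1}$ these are products of $k_n^{r_n-1}$ and of $k_n^{r_n-1}(k_n-1)/2$ disjoint transpositions, respectively. Both numbers are even, so
\begin{align}\label{eq:even}
H_n\leq\Alt(\Omega_{n+1}).
\end{align}

Consider the profinite groups
$$
K_n=\Bigl\{(s_m)_{m\geq n}\in\prod_{m\geq n}S_m\Bigm| s_{m+1}\in H_m\text{ and }\phi_m(s_{m+1})=s_m\text{ for all }m\geq n\Bigr\}.
$$
The first coordinate is a surjection $p_n\colon K_n\to S_n$, whose kernel we call $U_n$. Omitting the first coordinate identifies $K_n$ with the proper open subgroup $p_{n+1}^{-1}(H_n)$ of $K_{n+1}$, and $p_n=\phi_n\circ p_{n+1}$ on $K_n$. We let
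$$
G=\bigcup_{n\geq0}K_n,
$$
with the group topology in which every $K_n$ is a compact open subgroup. The groups $U_n$ are non-trivial and form a decreasing basis of neighbourhoods of the identity. So $G$ is non-discrete, non-compact, second countable, totally disconnected and locally elliptic.

Since $p_{n+1}(U_n)=\ker\phi_n$, we have
\begin{align}\label{eq:image}
p_{n+1}(U_m)=\Sym(\Delta_n)\wr p_n(U_m)\qquad\text{for }n\geq m .
\end{align}
In particular $p_{m+1}(U_m)$ is transitive. By fact (i) of Section~\ref{sec:wreath} and induction, $p_n(U_m)$ is primitive on $\Omega_n$ for all $n\geq m+2$.

\begin{prop}\label{prop:simple}
The group $G$ is topologically simple and satisfies condition \textup{(2)} of Theorem~\ref{thm:criterion}.
\end{prop}
\begin{proof}
Let $N$ be a non-trivial normal subgroup. For all large $n$, the group $p_{n+1}(N\cap K_{n+1})$ is a non-trivial normal subgroup of $S_{n+1}$, so it contains $H_n$ by \eqref{eq:even}. Therefore $K_n\subseteq NU_{n+1}$ for all large $n$, and $N$ is dense. Thus $G$ is topologically simple. The kernel of a finite dimensional representation contains some $U_n$ and hence is all of $G$.

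Let $O$ be a non-compact open subgroup, and choose $m$ with $U_m\subseteq O$. There are infinitely many $n\geq m+2$ for which $O$ meets $K_{n+1}\setminus K_n$. For such $n$ the group $J=p_{n+1}(O\cap K_{n+1})$ is not contained in $H_n$, and by \eqref{eq:image} it contains $\Sym(\Delta_n)\wr p_n(U_m)$. Lemma~\ref{lem:overgroup} and \eqref{eq:even} show that $H_n\leq J$. As $U_{n+1}\subseteq O$, we get $K_n\subseteq O$. Hence $O=G$.
\end{proof}

For each $n$, choose $g_n\in K_{n+1}$ such that $p_{n+1}(g_n)$ is a transposition. By \eqref{eq:even} we have $g_n\notin K_n$, so $g_n\to\infty$.

\begin{prop}\label{prop:rigid}
There is a non-trivial representation $\pi$ of $G$ such that $\pi(g_n)\to1$ strongly.
\end{prop}
\begin{proof}
Let $\mc H_n$ be the $\ell^2$-space of the set of $2^n$-tuples of points of $\Omega_n$, with the permutation representation $\rho_n$ of $S_n$. We first embed $\mc H_n$ in $\mc H_{n+1}$.

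Let $\mc E\subseteq\Omega_{n+1}^2$ be the set of ordered pairs that differ in exactly one coordinate, and let $d\colon\mc E\to\Omega_n$ record that coordinate. The fibers of $d$ have equal size, and $d(he)=\phi_n(h)d(e)$ for $h\in H_n$ and $e\in\mc E$. View a $2^{n+1}$-tuple in $\Omega_{n+1}$ as a $2^n$-tuple of pairs, and define
$$
(j_n\xi)(e_1,\ldots,e_{2^n})=
\begin{cases}
c_n\,\xi(d(e_1),\ldots,d(e_{2^n}))&\text{if all }e_i\in\mc E,\\
0&\text{otherwise}.
\end{cases}
$$
For a suitable constant $c_n>0$, the map $j_n\colon\mc H_n\to\mc H_{n+1}$ is an isometry, and
\begin{align}\label{eq:intertwine}
\rho_{n+1}(h)j_n=j_n\rho_n(\phi_n(h)),\qquad h\in H_n .
\end{align}

Let $\mc H$ be the Hilbert space inductive limit. For $g\in K_m$, the operators $\rho_n(p_n(g))$, $n\geq m$, are compatible by \eqref{eq:intertwine} and define a unitary operator $\pi(g)$ on $\mc H$. The homomorphism $\pi$ is strongly continuous, since the open subgroup $U_n$ fixes $\mc H_n$ pointwise. It is non-trivial, since $K_0$ acts non-trivially on $\mc H_0=\ell^2(\Omega_0)$.

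Let $\xi\in\mc H_n$ be a unit vector, and put $\eta=j_n\xi$. By \eqref{eq:intertwine}, $\eta$ is fixed by $\ker\phi_n$, which is transitive on $\Omega_{n+1}$. Under the probability measure $|\eta|^2$, each of the $2^{n+1}$ entries of a tuple is therefore uniformly distributed in $\Omega_{n+1}$. So the set $Z$ of tuples moved by the transposition $p_{n+1}(g_n)$ has measure at most $2^{n+2}/r_{n+1}$. As $r_n\geq2n+5$ and $r_{n+1}\geq2^{r_n}$, we obtain
$$
\|\pi(g_n)\xi-\xi\|^2\leq4\|1_Z\eta\|^2\leq\frac{2^{n+4}}{r_{n+1}}\leq2^{-n-1}.
$$
The spaces $\mc H_n$ increase and have dense union, so $\pi(g_n)\to1$ strongly.
\end{proof}

The orthogonal complement of the invariant vectors of $\pi$ is non-zero, and the restriction of $\pi$ to it is the representation required in Theorem~\ref{thm:simple}. Together with Proposition~\ref{prop:simple}, this completes the proof of the theorem.

\section{Concluding remarks}\label{sec:remarks}

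Neither half of condition (2) in Theorem~\ref{thm:criterion} can be omitted. The group $\Q_p$ is the union of its compact normal subgroups, and its proper open subgroups are compact, but it is abelian. On the other hand, if $G$ is as in \eqref{eq:G}, then $G\times G$ has dense $W(G\times G)$ and no non-trivial finite dimensional representation, but it contains the proper non-compact open subgroup $G_0\times G$.

Theorem~\ref{thm:simple} shows that the density of $W(G)$ cannot be weakened to local ellipticity. The non-abelian finite simple groups in that example are unavoidable, as we now explain.

\begin{prop}\label{prop:solvable}
Let $G$ be a non-compact, totally disconnected, locally elliptic group whose compact subgroups are prosolvable. If every proper open subgroup of $G$ is compact, then $W(G)$ is dense.
\end{prop}
\begin{proof}
If $N$ is a proper closed normal subgroup, then $NU\neq G$ for some compact open subgroup $U$, so $N$ is compact. Suppose $W(G)$ is not dense. Its closure is then the largest compact normal subgroup, and the quotient by it is topologically simple and inherits the hypotheses. So we may assume that $G$ is topologically simple.

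Fix $x\neq1$. By Zorn's lemma there is an open subgroup $V$ which is maximal among those not containing $x$, and $V$ is compact. The compact open subgroups $K$ containing $V$ and $x$ form a directed set with union $G$. For such $K$, let $M_K$ be the last term of the closed derived series of $K$ that is not contained in $V$. By maximality $x\in M_KV$, so we can choose $y_K\in M_K\cap xV$. Let $y\in xV$ be a cluster point of the net $(y_K)$.

Let $u$ and $v$ be products of conjugates of $y^{\pm1}$. For large $K$, the same expressions in $y_K$ lie in $M_K$ and thus have their commutator in $V$. Hence $[u,v]\in V$. Since $y\neq1$, its normal closure is dense, and so $G^{(1)}\subseteq V$. By simplicity $G$ is abelian. Then $V$ is normal and hence trivial, so $G$ is a discrete simple abelian group. This contradicts non-compactness.
\end{proof}

Together with Lemma~\ref{lem:easy}, this shows that the five conditions of Theorem~\ref{thm:criterion} are equivalent for every non-compact increasing union of open prosolvable groups, with no assumption on $W(G)$.

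Two related problems are not decided by our results. We do not know whether a non-compact, topologically simple, amenable group can have the Howe--Moore property. Also, the group in Theorem~\ref{thm:simple} is not compactly generated, and we do not know whether condition (2) implies the Howe--Moore property for non-discrete, compactly generated, topologically simple groups.

\begin{thebibliography}{99}

\bibitem{BCN} A.~E. Brouwer, A.~M. Cohen and A.~Neumaier, \emph{Distance-regular graphs}, Springer, Berlin, 1989.

\bibitem{Bu} R.~B. Burckel, \emph{Weakly almost periodic functions on semigroups}, Gordon and Breach, New York, 1970.

\bibitem{BM} M.~Burger and S.~Mozes, \emph{Lattices in product of trees}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{92} (2000), 151--194.

\bibitem{CDM} P.-E. Caprace and T.~De Medts, \emph{Simple locally compact groups acting on trees and their germs of automorphisms}, Transform. Groups \textbf{16} (2011), 375--411.

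\bibitem{CT} P.-E. Caprace and A.~Thom, \emph{On the Howe--Moore property for automorphism groups of buildings}, preprint (2026), arXiv:2606.27993.

\bibitem{Ch} C.~Chou, \emph{Minimally weakly almost periodic groups}, J. Funct. Anal. \textbf{36} (1980), 1--17.

\bibitem{Ci} C.~Ciobotaru, \emph{A unified proof of the Howe--Moore property}, J. Lie Theory \textbf{25} (2015), 65--89.

\bibitem{CCLTV} R.~Cluckers, Y.~Cornulier, N.~Louvet, R.~Tessera and A.~Valette, \emph{The Howe--Moore property for real and $p$-adic groups}, Math. Scand. \textbf{109} (2011), 201--224.

\bibitem{DM} J.~D. Dixon and B.~Mortimer, \emph{Permutation groups}, Graduate Texts in Mathematics 163, Springer, New York, 1996.

\bibitem{Ey} P.~Eymard, \emph{L'alg\`ebre de Fourier d'un groupe localement compact}, Bull. Soc. Math. France \textbf{92} (1964), 181--236.

\bibitem{HM} R.~E. Howe and C.~C. Moore, \emph{Asymptotic properties of unitary representations}, J. Funct. Anal. \textbf{32} (1979), 72--96.

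\bibitem{JS} G.~A. Jones and K.~D. Soomro, \emph{The maximality of certain wreath products in alternating and symmetric groups}, Quart. J. Math. Oxford (2) \textbf{37} (1986), 419--435.

\bibitem{Kn} S.~Knudby, \emph{Fourier algebras of parabolic subgroups}, Math. Scand. \textbf{120} (2017), 272--290.

\bibitem{KK} M.~Krasner and L.~Kaloujnine, \emph{Produit complet des groupes de permutations et probl\`eme d'extension de groupes. III}, Acta Sci. Math. (Szeged) \textbf{14} (1951), 69--82.

\bibitem{LM} A.~Lubotzky and S.~Mozes, \emph{Asymptotic properties of unitary representations of tree automorphisms}, in: Harmonic analysis and discrete potential theory (Frascati, 1991), Plenum, New York, 1992, 289--298.

\bibitem{Ma} G.~W. Mackey, \emph{Unitary representations of group extensions. I}, Acta Math. \textbf{99} (1958), 265--311.

\bibitem{Mau} G.~Mauceri, \emph{Square integrable representations and the Fourier algebra of a unimodular group}, Pacific J. Math. \textbf{73} (1977), 143--154.

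\bibitem{Mo} S.~Mozes, \emph{Mixing of all orders of Lie groups actions}, Invent. Math. \textbf{107} (1992), 235--241.

\bibitem{Ne} C.~Nebbia, \emph{Classification of all irreducible unitary representations of the stabilizer of the horicycles of a tree}, Israel J. Math. \textbf{70} (1990), 343--351.

\bibitem{Pr} C.~E. Praeger, \emph{The inclusion problem for finite primitive permutation groups}, Proc. London Math. Soc. (3) \textbf{60} (1990), 68--88.

\bibitem{Va} M.~Vannacci, \emph{On hereditarily just infinite profinite groups obtained via iterated wreath products}, J. Group Theory \textbf{19} (2016), 233--238.

\bibitem{Ve} W.~A. Veech, \emph{Weakly almost periodic functions on semisimple Lie groups}, Monatsh. Math. \textbf{88} (1979), 55--68.

\bibitem{Wa} M.~E. Walter, \emph{On a theorem of Fig\`a-Talamanca}, Proc. Amer. Math. Soc. \textbf{60} (1976), 72--74.

\bibitem{Will} G.~A. Willis, \emph{Compact open subgroups in simple totally disconnected groups}, J. Algebra \textbf{312} (2007), 405--417.

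\bibitem{Wils} J.~S. Wilson, \emph{Large hereditarily just infinite groups}, J. Algebra \textbf{324} (2010), 248--255.

\end{thebibliography}

\end{document}
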